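\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OAR}{\textsc{Offer-and-Recycle}}

\title{Almost Everyone, Almost Fully:\\ EF1 and Near-Exact MMS for Additive Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For additive valuations, the largest fraction of the maximin share (MMS) known to be compatible with envy-freeness up to one good (EF1) is $2/3$. How much of this loss does EF1 really force? We prove that when there are many agents, almost all of them lose almost nothing. Fix $\eps>0$, let the number $n$ of agents be large, and name any $\lceil\eps n\rceil$ agents. There is a complete EF1 allocation in which every other agent receives a $(1-\eps)$ fraction of her MMS. In the same allocation, every agent, named or not, receives her $1$-out-of-$\lceil(1+\eps)n\rceil$ maximin share. Nobody has to be named if an $\eps$ fraction of the agents have a little slack, for instance some value in small goods. For fixed $\eps$, such allocations can be computed in expected polynomial time, at the cost of one more factor $1-\eps$. Whether the named agents can be dispensed with in every instance remains open.
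\end{abstract}

\section{Introduction}

An agent who is handed a bundle of indivisible goods can judge it in two ways. She can compare it with the bundles of the others, which leads to envy-freeness up to one good (EF1) \cite{LMMS04,B11}. She can also compare it with the value she could secure by splitting the goods into $n$ parts and taking the worst one, which is her maximin share (MMS) \cite{B11}. We would like a single allocation to pass both tests.

Each test is now well understood on its own. EF1 allocations always exist \cite{LMMS04}. MMS allocations may not \cite{KPW18}, but Feige and Grinberg \cite{FG26b} recently proved that a $1-o(1)$ fraction of the MMS can be guaranteed as $n$ grows. The known simultaneous guarantees are much weaker. Akrami and Rathi \cite{AR25} combine EF1 with $2/3$ of the MMS. Hosseini and Pathak \cite{HP26} combine it with the $1$-out-of-$\lfloor\varphi n\rfloor$ maximin share, where $\varphi\approx1.618$.

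Improving the denominator $\lfloor\varphi n\rfloor$ would not by itself bring agents close to their MMS. With $2n$ equally valuable goods, the $1$-out-of-$(n+1)$ share is already only half of the MMS. When envy is ignored, there is an easy way around this. One gives nothing to a few agents and applies an ordinal guarantee to the rest, who then receive their full MMS \cite{HS21,EG26,FG26a}. Under EF1 this is not allowed. The agents who are left behind must still hold bundles that are, up to one good, as valuable to them as anybody else's.

This leads to our question: \emph{Can an EF1 allocation give agents nearly their full maximin share?}

\subsection{Contributions}

\paragraph{Near-exact MMS for almost all agents.}
For every $\eps>0$, every large $n$, and every set $D$ of at least $\eps n$ agents, we construct a complete EF1 allocation that gives each agent outside $D$ a $(1-\eps)$ fraction of her MMS (Theorem~\ref{thm:main}). The valuations are arbitrary additive functions, and the number of goods is unrestricted. The allocation also gives all agents their $1$-out-of-$\lceil(1+\eps)n\rceil$ share, so for large $n$ even the agents in $D$ get more than is promised in \cite{HP26}. Choosing $D$ at random gives a lottery over EF1 allocations in which each agent receives a $1-o(1)$ fraction of her MMS with probability $1-o(1)$ (Corollary~\ref{cor:lottery}).

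\paragraph{Near-exact MMS for all agents.}
If $\eps n$ of the agents have slack, then \emph{every} agent can receive a $(1-\eps)$ fraction of her MMS in a complete EF1 allocation, whatever the valuations of the others (Theorem~\ref{thm:all}). An agent has slack if her ordinal share is close to her MMS, or if small goods carry a non-negligible part of her value. We do not prove this conclusion for instances in which nearly all agents lack slack.

\paragraph{Techniques and computation.}
The construction has two main ingredients. First, many dividers cut small batches of goods at the same time. A fixed point selects them, and a stable matching assigns their bundles. Second, an agent who takes a proposed bundle without its most valuable good frees that good, and we recycle such goods into new bundles. Thus the one good that EF1 lets us withhold from a few agents pays for the rounding losses of all the others. For fixed $\eps$, the construction can be carried out in expected polynomial time (Theorem~\ref{thm:alg}).

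\subsection{Related Work}

\paragraph{Envy guarantees.}
Envy-cycle elimination \cite{LMMS04} extends any partial EF1 allocation to a complete one. Removing strong envy by shrinking given bundles and rematching them goes back to Caragiannis, Gravin, and Huang \cite{CGH19}. We express this step as a stable matching with contracts \cite{GS62,HM05}. This lets us use the classical fact that the set of matched vertices is very robust \cite{GS85}.

\paragraph{Maximin share guarantees.}
For every $n$, a $7/9$ fraction of the MMS can be guaranteed \cite{HZ25}. For large $n$ the fraction tends to one \cite{FG26b}, although a loss of $\Omega(1/\log n)$ is unavoidable \cite{FG26c}. Hosseini and Searns \cite{HS21} studied how many agents can receive their full MMS. Ezra and Garbuz \cite{EG26} showed that all but $O(\sqrt{n\log n})$ can, and Feige and Grinberg \cite{FG26a} improved this to all but $O(\log^2n)$. The asymptotic existence results use the reduction to ordered instances, which does not preserve EF1. Our proofs do not rely on them.

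\paragraph{Simultaneous fairness guarantees.}
The closest results are those of \cite{AR25} and \cite{HP26} described above. Akrami and Reichert \cite{AR26} obtain EF1 with the $1$-out-of-$4\lceil n/3\rceil$ share for ordered instances. They note that no multiplicative factor above $2/3$ was known even there. The arguments for general instances use one divider at a time. Feige's residual maximin share \cite{F25} abstracts this approach, and Qin \cite{Q26} showed that the fraction of the MMS it certifies tends to $2/3$. We keep one idea from \cite{HP26}: strong envy is removed first, and a single good is appended afterwards. Their anchors are reserved in advance, whereas ours are appended only to bundles that nobody wants without them.

\section{Preliminaries}

\paragraph{Problem instance.}
There is a set $N$ of $n$ agents and a finite set $M$ of goods. Agent $i$ has a non-negative additive valuation $v_i$. An \emph{allocation} $A=(A_i)_{i\in N}$ consists of pairwise disjoint subsets of $M$. It is \emph{complete} if they cover $M$.

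\paragraph{Envy-based fairness notions.}
An allocation is \emph{EF1} if, whenever $v_i(A_i)<v_i(A_j)$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$.

\begin{lemma}[\cite{LMMS04}]\label{lem:complete}
Every EF1 allocation can be turned, in polynomial time, into a complete EF1 allocation in which no agent has a lower value.
\end{lemma}

\paragraph{Share-based fairness notions.}
The $1$-out-of-$q$ maximin share $\mu_i^q$ is the largest $t$ such that $M$ contains $q$ disjoint bundles, each worth at least $t$ to agent $i$. Her \emph{MMS} is $\mu_i=\mu_i^n$.

\paragraph{Stable matchings.}
Consider a finite bipartite multigraph in which each vertex strictly ranks its incident edges and prefers any edge to being unmatched. An edge \emph{blocks} a matching if both of its endpoints prefer it to their situation in the matching. A matching with no blocking edge is \emph{stable}. Deferred acceptance finds one in polynomial time \cite{GS62,HM05}. The \emph{market} on a vertex set $W$ is the induced subgraph with the inherited rankings. We use the following form of the invariance of matched vertices \cite{GS85}. A proof is in the appendix.

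\begin{lemma}\label{lem:stable}
Consider stable matchings of the markets on $W$ and on $W'$. At most $|W\triangle W'|$ vertices of $W\cap W'$ are matched in exactly one of the two.
\end{lemma}

\paragraph{Concentration.}
Suppose that $Y$ is a function of $J$ independent variables and changes by at most $L$ when one variable changes. McDiarmid's inequality \cite{M89} states that $\Pr[Y\le\E Y-s]\le\exp(-2s^2/(JL^2))$.

We also use negative association \cite{DR98}. Let balls be placed independently into bins, and let $I_1,\dots,I_J$ be indicators that depend on the contents of disjoint sets of bins. If all of them are non-decreasing in the contents, or all are non-increasing, then $\Pr[\sum_jI_j\ge\sum_j\E I_j+s]\le\exp(-2s^2/J)$.

\section{Additive Valuations}\label{sec:main}

Fix $0<\eps\le1/2$ and write $d=\lceil(1+\eps)n\rceil$. A good is \emph{small} for agent $i$ if she values it below $\eps\mu_i/2$. Agent $i$ \emph{has slack} if $\mu_i^d\ge(1-\eps)\mu_i$, or if her small goods are together worth at least $\eps n\mu_i/16$ to her. There is a number $n_0$, depending only on $\eps$, for which the following two theorems hold.

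\begin{theorem}\label{thm:main}
Consider an additive instance with $n\ge n_0$ agents and any set $D$ of at least $\eps n$ agents. There is a complete EF1 allocation $A$ such that
\[
v_i(A_i)\ge(1-\eps)\mu_i\quad\text{for every }i\notin D,
\qquad
v_i(A_i)\ge\mu_i^d\quad\text{for every }i\in N.
\]
\end{theorem}

\begin{theorem}\label{thm:all}
Consider an additive instance with $n\ge n_0$ agents, at least $\eps n$ of whom have slack. There is a complete EF1 allocation $A$ such that $v_i(A_i)\ge(1-\eps)\mu_i$ for every $i\in N$.
\end{theorem}

\paragraph{Overview of the construction.}
We scatter the goods at random into \emph{packets} and group the packets into \emph{batches} of constant size. Each batch is given to a divider, who cuts it into \emph{slots} that meet her target. A slot consists of a \emph{tail} and, usually, a \emph{head} from which one more good may be taken. Because the batches are random, the dividers may produce slightly fewer than $n$ slots.

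The tails are offered first, without their heads. An agent in $D$ is served only from tails. Either she takes a slot cut by a divider with a modest target, and such dividers produce surplus slots, or she usually frees a valuable head. Freed heads are combined into new slots. For example, suppose that there are $3n$ goods, each worth $1$ to everyone. The slots are triples, an agent in $D$ is content with a pair, and three such agents free enough goods for a new triple.

We then have more slots than agents, but the spare slots might not suit the agents who need them. To prevent this, we draw the dividers from among the agents who expect to see few acceptable spare slots. Brouwer's theorem makes this rule self-consistent.

\paragraph{Constants.}
We set
\[
\gamma=\frac{\eps^2}{64},\qquad k=\Bigl\lceil\frac2\eps\Bigr\rceil,\qquad \xi=\frac{\eps^3}{2^{14}}.
\]
Next we choose a large integer $b\ge1/\xi$, then a large integer $p$, and finally a large $n_0$. Each depends only on the constants before it. There are $J=\lfloor n/b\rfloor$ batches, and each batch has $p$ packets.

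\subsection{Flexible and Rigid Agents}

We prove both theorems together, taking $D=\varnothing$ for Theorem~\ref{thm:all}. The \emph{target} of agent $i$ is
\[
t_i=\begin{cases}\mu_i^d,& i\in D,\\ \max\{(1-\eps)\mu_i,\ \mu_i^d\},& i\notin D.\end{cases}
\]
An agent is \emph{flexible} if she belongs to $D$ or has slack, and is \emph{rigid} otherwise. Let $F$ be the set of flexible agents. In both theorems, $|F|\ge\eps n$. A rigid agent has $t_i=(1-\eps)\mu_i>0$, and her small goods are worth less than $\eps n\mu_i/16$ in total.

\begin{lemma}\label{lem:flexible}
Every flexible agent $i$ can form $\lceil(1+\gamma)n\rceil$ disjoint bundles, each worth at least $t_i$ to her.
\end{lemma}

\begin{proof}
This is immediate if $t_i=\mu_i^d$. Otherwise, scale her values so that $\mu_i=1$. Then $t_i=1-\eps$, and her small goods are worth at least $\eps n/16$.

Take a partition of $M$ into $n$ bundles of value at least $1$. From each bundle $P$, remove small goods one at a time for as long as this keeps its value at least $1-\eps$. If a small good remains, the remaining value is below $1-\eps/2$. In that case the removed value is at least $v_i(P)-1+\eps/2\ge(\eps/2)v_i(P)$. So in every case we remove at least an $\eps/2$ fraction of the value of the small goods of $P$. The removed goods are therefore worth at least $\eps^2n/32=2\gamma n$.

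Pack the removed goods greedily into bundles of value at least $1-\eps$. Each new bundle, and the final remainder, is worth less than $1$. This gives more than $2\gamma n-1\ge\gamma n$ new bundles.
\end{proof}

\subsection{When Can a Divider Form Enough Slots?}

Place each good into one of the $Jp$ packets, uniformly and independently. The next lemma says that one batch almost always supports its share of an agent's bundles, even though packets cannot be split. Its proof uses linear grouping and is deferred to the appendix.

\begin{lemma}[Packing in a random batch]\label{lem:batch}
Let $b$ be large enough in terms of $\xi$, and let $p$ be large enough in terms of $\xi$ and $b$. Suppose that $M$ contains $q$ disjoint bundles of value at least $t$ under an additive valuation $v$, where $b\le q/J\le2b$. With probability at least $1-\xi$, a given batch contains at least $(1-\xi)q/J$ disjoint sets of packets, each of value at least $t$.
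\end{lemma}

A \emph{slot} of a batch is a pair $(T,H)$. The \emph{tail} $T$ is a set of packets of the batch. The \emph{head} $H$ is another packet of the batch, or is absent. We identify packets and tails with the goods they contain. Each batch has at most
\[
Q=2^p(p+1)
\]
possible slots. Let $h_i(H)$ be the largest value that agent $i$ has for a single good in $H$, with $h_i(H)=0$ if there is no such good. A slot $(T,H)$ is \emph{acceptable}
\begin{itemize}[nosep]
\item to a flexible agent $i$ if $v_i(T)\ge t_i$, and
\item to a rigid agent $i$ if $v_i(T)+h_i(H)\ge t_i$.
\end{itemize}

A \emph{plan} of agent $i$ for a batch is a list of at most $2b$ slots that are acceptable to her and share no packets. If $i$ is flexible, all slots of the plan are called \emph{light}. If $i$ is rigid, each slot must be of one of two kinds. A \emph{heavy} slot has $h_i(H)\ge\eps\mu_i/2$. A \emph{light} slot has no head, and its tail contains only goods that are small for $i$. The plan records which slots are heavy and lists them in non-decreasing order of $h_i(H)$.

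\begin{lemma}\label{lem:plans}
With probability at least $1/2$, there are plans $\pi_{ij}$, for all agents $i$ and batches $j$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item every flexible agent has $\sum_j|\pi_{ij}|\ge(1-5\xi)(1+\gamma)n$;
\item every rigid agent has $\sum_j|\pi_{ij}|\ge(1-5\xi)n$;
\item the plans of a rigid agent contain at most $\eps n/8$ light slots in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (iii) holds for any plans. The light slots of a rigid agent are disjoint, consist of small goods, and are each worth at least $t_i\ge\mu_i/2$.

For a flexible agent $i$, apply Lemma~\ref{lem:batch} with $v=v_i$, $t=t_i$, and $q=\lceil(1+\gamma)n\rceil$. Lemma~\ref{lem:flexible} supplies the bundles. Each resulting set of packets is an acceptable slot with no head.

For a rigid agent $i$, scale down the values within each bundle of her MMS partition. This gives an additive valuation $v'\le v_i$ under which each of the $n$ bundles is worth exactly $\mu_i$. Apply Lemma~\ref{lem:batch} with $v=v'$, $t=\mu_i$, and $q=n$.

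Call a packet $P$ \emph{crowded} if its $v'$-value still exceeds $\eps\mu_i$ after a good of largest $v'$-value is removed. For such a packet, the sum of $v'(g)v'(g')$ over ordered pairs of distinct goods of $P$ equals $\sum_{g\in P}v'(g)\,v'(P\setminus\{g\})$, which exceeds $\eps^2\mu_i^2$. For any packet, this sum has expectation at most $(n\mu_i/(Jp))^2$. By Markov's inequality, a given batch has a crowded packet with probability at most $4b^2/(p\eps^2)\le\xi$.

Suppose that the batch has no crowded packet, and let $U$ be one of the sets given by Lemma~\ref{lem:batch}. If all goods in $U$ are small for $i$, then $U$ is a light slot. Otherwise, let $H$ be a packet of $U$ containing a good that is not small, and let $T$ be the rest of $U$. Then
\[
v_i(T)+h_i(H)\ge v'(U)-\eps\mu_i\ge t_i,
\]
so $(T,H)$ is an acceptable heavy slot.

For a given agent, a batch can thus fail in at most two ways: it has too few sets, or it has a crowded packet. Each has probability at most $\xi$. The first event is non-increasing in the contents of the packets, and the second is non-decreasing. By negative association, each occurs in at most $2\xi J$ batches, except with probability $\exp(-2\xi^2J)$. Since $2n\exp(-2\xi^2J)\le1/2$ for large $n$, with probability at least $1/2$ every agent has at least $(1-4\xi)J$ successful batches. She uses $\lceil(1-\xi)q/J\rceil\le2b$ slots in each of these, and the empty plan elsewhere. This gives at least $(1-5\xi)q$ slots.
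\end{proof}

From now on, the packets and the plans are fixed as in Lemma~\ref{lem:plans}.

\subsection{\OAR: An EF1 Procedure}

\paragraph{Offering tails.}
Fix an order of the goods, and let $T[\ell]$ denote the first $\ell$ goods of a tail $T$, where $\ell=0$ is allowed. To \emph{offer} a collection of tails, we compute a stable matching between all agents and these tails. There is one edge $(i,T,\ell)$ for each prefix with $v_i(T[\ell])\ge t_i$. Agents prefer more valuable prefixes, and tails prefer shorter prefixes. A matched tail is \emph{taken}, and an unmatched tail is \emph{vacant}.

Tails and slots are labeled by their batch and their position in its list, so equal sets in different positions are different vertices. All ties are broken by one fixed order on all possible edges. Hence all offers are markets of one multigraph, and Lemma~\ref{lem:stable} applies to any two of them. The same holds for the markets in Step~5 below.

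\paragraph{The complete procedure.}
The input is a \emph{divider} for every batch. An agent may divide several batches. The slots in the dividers' plans are the \emph{planned} slots.

\begin{enumerate}
\item \emph{First offer.} Offer the tails of all planned slots. Let $\sigma_j$ be the number of heavy slots of batch $j$ whose tails are taken, and set $e_j=\lfloor\sigma_j/(4k)\rfloor$.

\item \emph{Recycle.} Among these $\sigma_j$ slots, call the first $ke_j$ in the plan \emph{stripped}, and call the others \emph{backers}. Remove the heads of the stripped slots and split them, in order, into $e_j$ groups of $k$ packets. Each group becomes a \emph{new} slot, with its last packet as the head and the others as the tail.

\item \emph{Second offer.} Discard the first matching and offer the tails of all planned and new slots. An agent matched by the edge $(i,T,\ell)$ receives $T[\ell]$.

\item \emph{Attach heads.} Every slot that is not stripped and whose tail is now vacant becomes \emph{open}. Call batch $j$ \emph{sound} if at least $ke_j$ of its backers still have taken tails. In a sound batch, give each vacant stripped tail the head of a different such backer, in the order of the plan. The resulting slots are open too. In an unsound batch, discard the vacant stripped tails.

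\item \emph{Assign open slots.} Compute a stable matching between the agents unmatched in Step~3 and the open slots. Edges join agents to acceptable slots, and all rankings follow the fixed order. An agent matched to $(T,H)$ receives $T$ and her most valuable good in $H$, if there is one. The unmatched open slots are \emph{spare}.
\end{enumerate}

The assigned bundles are disjoint, and the outcome depends on the dividers only through their plans. Write $e=\sum_je_j$ for the number of new slots. Let $Y_i$ be the number of spare slots that are acceptable to agent $i$.

\begin{lemma}\label{lem:ef1}
If $Y_i>0$, then agent $i$ receives a bundle worth at least $t_i$, and if she is flexible, she receives it in Step~3. If $Y_i>0$ for all $i\in N$, then the allocation is EF1.
\end{lemma}

\begin{proof}
Let $(T,H)$ be a spare slot acceptable to $i$. If $i$ is flexible, she has an edge to the vacant tail $T$, so by stability she is matched in Step~3. If $i$ is rigid and unmatched in Step~3, then by stability she is matched in Step~5. In each case she meets her target.

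Now suppose that every agent meets her target. Fix an agent $i$, and consider a tail $T$ in the second offer. Let $B$ be $T$ itself if $T$ is vacant, and let $B=T[\ell-1]$ if another agent holds $T[\ell]$ with $\ell\ge1$. We claim that $v_i(B)\le v_i(A_i)$. Otherwise $v_i(B)>t_i$, so there is an edge between $i$ and $T$ for the prefix $B$. Agent $i$ prefers this edge, because in Step~3 she either received $A_i$ or was unmatched. The tail prefers it too, which contradicts stability.

Every non-empty bundle of another agent is such a set $B$ together with at most one good. Hence the allocation is EF1.
\end{proof}

\begin{lemma}[Recycling]\label{lem:recycle}
Every open slot is acceptable to the divider of its batch. If there are $s$ planned slots, then there are at least $s+e/2-n$ spare slots.
\end{lemma}

\begin{proof}
New and stripped slots occur only in batches with a rigid divider $i$. A new slot is made of $k$ packets, each containing a good worth at least $\eps\mu_i/2$ to her. So it satisfies $v_i(T)+h_i(H)\ge\mu_i\ge t_i$. A stripped tail is reopened with the head of a backer. Backers come later in the plan, so this head is at least as good for $i$ as the original one. This proves the first claim.

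The two offers differ in $e$ tails. By Lemma~\ref{lem:stable}, at most $e$ planned tails are taken in exactly one of them. Batch $j$ has at least $3ke_j$ backers, and all their tails are taken in the first offer. If the batch is unsound, more than $2ke_j$ of these tails are vacant in the second offer. Therefore the number of discarded tails is at most
\[
\sum_{j\text{ unsound}}ke_j\le e/2 .
\]
Each of the other tails, of which there are at least $s+e/2$, is taken in Step~3 or belongs to an open slot. The agents use at most $n$ of them.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Changing the plan used in one batch changes each $Y_i$ by at most $L=480b^3$.
\end{lemma}

\begin{proof}
A batch has at most $2b$ planned slots and at most $3b$ slots in all. We compare the two runs and apply Lemma~\ref{lem:stable} three times.

The first offers differ in at most $4b$ tails, so at most $4b$ other tails change between taken and vacant. Hence Step~2 gives the same result in all but at most $5b$ batches.

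The second offers then differ in at most $5b\cdot6b=30b^2$ tails, so at most $30b^2$ other tails and agents change between matched and unmatched. Hence all but at most $35b^2$ batches have the same open slots.

The markets of Step~5 thus differ in at most $35b^2\cdot6b+30b^2\le240b^3$ vertices. At most $240b^3$ common vertices change between matched and unmatched. So the two sets of spare slots differ in at most $480b^3$ elements.
\end{proof}

\subsection{Choosing the Dividers}

Let $z$ be a probability distribution on $N$, and draw the divider of each batch independently from $z$. Define
\[
\nu_i(z)=\E[Y_i],\qquad \Delta=\frac{\xi^2n}{Q}.
\]
By Lemma~\ref{lem:lipschitz} and McDiarmid's inequality, for large $n$,
\begin{equation}\label{eq:conc}
\nu_i(z)\ge\frac\Delta2
\quad\Longrightarrow\quad
\Pr[Y_i=0]\le\exp\Bigl(-\frac{\Delta^2}{2JL^2}\Bigr)\le\frac1{2n}.
\end{equation}
It therefore suffices to make all the expectations $\nu_i(z)$ large. Passing in this way from a mixed fixed point to a single outcome is familiar from large games \cite{K04,AS13}.

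We first show that spare slots are useful to a typical agent drawn from $z$. This is where we need the number of possible slots in a batch to be bounded.

\begin{lemma}\label{lem:popular}
If the expected number of spare slots under $z$ is at least $6\xi n$, then $\sum_iz_i\nu_i(z)\ge3\Delta$.
\end{lemma}

\begin{proof}
The \emph{popularity} of a slot is the total $z$-weight of the agents to whom it is acceptable. Then $\sum_iz_iY_i$ is the total popularity of the spare slots. Call a slot \emph{unpopular} if its popularity is below $\xi/Q$.

A batch has at most $Q$ possible slots. So its divider finds some unpopular slot of the batch acceptable with probability at most $\xi$. By Lemma~\ref{lem:recycle}, only then can the batch have an unpopular open slot. The expected number of unpopular open slots is thus at most $3bJ\xi\le3\xi n$. In expectation, at least $3\xi n$ spare slots have popularity at least $\xi/Q$, which gives the claim.
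\end{proof}

\begin{lemma}\label{lem:fixed}
There is a distribution $z$ such that $\nu_i(z)\ge\Delta$ for every $i\in N$.
\end{lemma}

\begin{proof}
Suppose not, and put $f_i(z)=\max\{0,2\Delta-\nu_i(z)\}$. Then $\sum_if_i(z)>0$ for every $z$. Each $\nu_i$ is a polynomial in $z$, so $z\mapsto f(z)/\sum_if_i(z)$ is a continuous map of the simplex to itself. Let $z$ be a fixed point, which exists by Brouwer's theorem. Since $0\le f_i\le2\Delta$, it satisfies
\begin{equation}\label{eq:fixed}
z_i>0\ \Longrightarrow\ \nu_i(z)<2\Delta,
\qquad\qquad
\nu_i(z)\le\Delta\ \Longrightarrow\ z_i\ge\frac1{2n}.
\end{equation}
We show that the expected number of spare slots is at least $6\xi n$. By Lemma~\ref{lem:popular}, this contradicts the first implication in \eqref{eq:fixed}.

Let $w=\sum_{i\in F}z_i$. By Lemma~\ref{lem:plans}, the number $s$ of planned slots satisfies
\begin{equation}\label{eq:planned}
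\E[s]=\sum_iz_i\sum_j|\pi_{ij}|\ge(1-5\xi)(1+\gamma w)n .
\end{equation}

\medskip
\noindent\underline{\emph{Case 1: $w\ge\eps/16$.}}
Here the flexible dividers produce the surplus. We have $\gamma w\ge16\xi$, so \eqref{eq:planned} gives $\E[s]\ge(1+\gamma w-10\xi)n\ge n+6\xi n$. Lemma~\ref{lem:recycle} gives the required number of spare slots.

\medskip
\noindent\underline{\emph{Case 2: $w<\eps/16$.}}
Here recycling produces the surplus. By the second implication in \eqref{eq:fixed}, at most $2nw<\eps n/8$ flexible agents have $\nu_i(z)\le\Delta$. By \eqref{eq:conc} and Lemma~\ref{lem:ef1}, each of the other flexible agents is matched in Step~3 with probability at least $1-1/(2n)$. As $|F|\ge\eps n$, the expected number of tails taken in the second offer is at least $7\eps n/8-1/2\ge3\eps n/4$.

Let $\sigma=\sum_j\sigma_j$, and let $\lambda$ be the number of light planned slots. Among the tails taken in the second offer, at most $e$ are new. By Lemma~\ref{lem:stable}, at most $e$ are planned tails that were vacant in the first offer. At most $\sigma+\lambda$ were taken in the first offer. Moreover, Lemma~\ref{lem:plans}(iii) gives
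\[
\E[\lambda]\le2bJw+\frac{\eps n}8\le\frac{\eps n}4 .
\]
It follows that $\E[\sigma+2e]\ge\eps n/2$. Since $\sigma\le4k(e+J)$ and $8k+4\le22/\eps$,
\[
\E[e]\ge\frac{\eps n}{8k+4}-J\ge\frac{\eps^2n}{22}-\xi n .
\]
By Lemma~\ref{lem:recycle} and \eqref{eq:planned}, the expected number of spare slots is at least $\eps^2n/44-6\xi n\ge6\xi n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}

\begin{proof}
Draw the dividers from the distribution given by Lemma~\ref{lem:fixed}. By \eqref{eq:conc} and a union bound, with probability at least $1/2$ we have $Y_i>0$ for all agents. Fix such an outcome. By Lemma~\ref{lem:ef1}, \OAR{} returns an EF1 allocation in which every agent $i$ receives at least $t_i$. Complete it using Lemma~\ref{lem:complete}. The definition of the targets gives the guarantees in both theorems.
\end{proof}

Since $D$ is arbitrary, the burden of belonging to it can be shared equally.

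\begin{corollary}\label{cor:lottery}
Every additive instance with $n\ge n_0$ agents admits a lottery over complete EF1 allocations in which each agent $i$ receives at least $\mu_i^d$ in every outcome, and at least $(1-\eps)\mu_i$ with probability at least $1-\eps-1/n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a uniformly random set $D$ of $\lceil\eps n\rceil$ agents.
\end{proof}

\section{Computing the Allocation}

Two steps of the construction are not obviously efficient: computing the shares and finding the fixed point. The shares can be approximated. The fixed point can be replaced by a distribution on a constant number of agents, which we find by enumeration.

\begin{theorem}\label{thm:alg}
Fix $\eps$. Given an instance with $n\ge n_0$ agents and rational values, and a set $D$ of at least $\eps n$ agents, a randomized algorithm computes in expected polynomial time a complete EF1 allocation with $v_i(A_i)\ge(1-\eps)^2\mu_i$ for every $i\notin D$ and $v_i(A_i)\ge(1-\eps)\mu_i^d$ for every $i\in N$.
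\end{theorem}

\begin{proof}
For any $q$, Woeginger's approximation scheme \cite{W97} finds in polynomial time a partition into $q$ bundles whose least value is at least $(1-\eps)\mu_i^q$. Use these least values in place of $\mu_i$ and $\mu_i^d$. Section~\ref{sec:main} applies unchanged, since it uses only the existence of partitions attaining the two numbers.

Draw the packets. For each agent and batch, find a plan of maximum size by exhaustive search. This is efficient because a batch has at most $Z$ possible plans, where $Z$ depends only on $\eps$. With probability at least $1/2$, these plans satisfy Lemma~\ref{lem:plans}. Assume that they do, and let $z$ be as in Lemma~\ref{lem:fixed}.

Let $r=\lceil ZL^2Q^2/\xi^4\rceil$. Sample $r$ agents independently from $z$, and let $z'$ be their empirical distribution. Both $z$ and $z'$ induce a distribution on the plans of batch $j$. Let $\tau_j$ be the total variation distance between the two. A plan of probability $\rho$ has empirical frequency within $\sqrt{\rho/r}$ of $\rho$ in expectation. By the Cauchy--Schwarz inequality, $\E[\tau_j]\le\frac12\sqrt{Z/r}$. So some sample has $\sum_j\tau_j\le\frac J2\sqrt{Z/r}$. For this sample, couple the plans batch by batch and apply Lemma~\ref{lem:lipschitz}. For every agent $i$,
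\[
|\nu_i(z')-\nu_i(z)|\le L\sum_j\tau_j\le\frac\Delta2 .
\]
By \eqref{eq:conc}, dividers drawn from $z'$ succeed with probability at least $1/2$.

The algorithm tries all $n^r$ sequences of $r$ agents. For each one, it draws dividers from the empirical distribution, runs \OAR, and checks EF1 and the targets. If no sequence succeeds, it starts again with new packets. Each attempt takes polynomial time and succeeds with probability at least $1/4$. Finally, it applies Lemma~\ref{lem:complete}.
\end{proof}

\section{Conclusion and Future Directions}

With many agents, EF1 is compatible with nearly the full maximin share for everyone outside a small set of our choice, and for everyone as soon as a small fraction of the agents have slack.

The main remaining question is whether EF1 and $(1-o(1))$-MMS can be achieved for all agents in every instance. By Theorem~\ref{thm:all}, nearly every agent in a counterexample would have to lack slack. Our construction does not cover such instances, because it loses a small fraction of the slots and there may be nobody to pay for them. The exact packing arguments of \cite{FG26b} may help there.

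Our $n_0$ is very large, and we have not tried to optimize it. How few agents does $D$ need to contain? It would also be interesting to replace EF1 in Theorem~\ref{thm:main} by envy-freeness up to any good, for partial allocations.

\begin{thebibliography}{99}\small
\bibitem{AR25} H.~Akrami and N.~Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. \emph{AAAI}, 2025.
\bibitem{AR26} H.~Akrami and T.~Reichert. Simultaneous ordinal maximin share and envy-based guarantees. arXiv:2602.15566, 2026.
\bibitem{AS13} Y.~Azrieli and E.~Shmaya. Lipschitz games. \emph{Mathematics of Operations Research}, 38(2), 2013.
\bibitem{B11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.
\bibitem{CGH19} I.~Caragiannis, N.~Gravin, and X.~Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. \emph{EC}, 2019.
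\bibitem{CJK01} J.~Csirik, D.~S.~Johnson, and C.~Kenyon. Better approximation algorithms for bin covering. \emph{SODA}, 2001.
\bibitem{DR98} D.~Dubhashi and D.~Ranjan. Balls and bins: A study in negative dependence. \emph{Random Structures \& Algorithms}, 13(2), 1998.
\bibitem{EG26} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem{F25} U.~Feige. The residual maximin share. arXiv preprint, 2025.
\bibitem{FG26a} U.~Feige and V.~Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.
\bibitem{FG26b} U.~Feige and V.~Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{FG26c} U.~Feige and V.~Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238, 2026.
\bibitem{FL81} W.~Fernandez de la Vega and G.~S.~Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4), 1981.
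\bibitem{GS62} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.
\bibitem{GS85} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11(3), 1985.
\bibitem{HM05} J.~W.~Hatfield and P.~R.~Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4), 2005.
\bibitem{HP26} H.~Hosseini and S.~Pathak. The golden ratio: EF1 and ordinal-MMS for additive goods. arXiv:2611.15582, 2026.
\bibitem{HS21} H.~Hosseini and A.~Searns. Guaranteeing maximin shares: Some agents left behind. \emph{IJCAI}, 2021.
\bibitem{HZ25} X.~Huang and S.~Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056, 2025.
\bibitem{K04} E.~Kalai. Large robust games. \emph{Econometrica}, 72(6), 2004.
\bibitem{KPW18} D.~Kurokawa, A.~D.~Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 2018.
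\bibitem{LMMS04} R.~J.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. \emph{EC}, 2004.
\bibitem{M89} C.~McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{Q26} Q.~Qin. Residual maximin share: Exact finite-agent frontier, sparse extremizers, and threshold cuts. arXiv:2608.30257, 2026.
\bibitem{W97} G.~J.~Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. \emph{Operations Research Letters}, 20(4), 1997.
\end{thebibliography}

\appendix
\section{Missing Details from Sections 2 and 3}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\mathcal M$ and $\mathcal M'$ be the stable matchings on $W$ and $W'$. Let $x_0\in W\cap W'$ be matched in only one of them, say by an edge $a_1\in\mathcal M$ with other endpoint $x_1$. The component of $x_0$ in $\mathcal M\cup\mathcal M'$ is a path that starts at $x_0$.

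Suppose that $x_1\in W\cap W'$. Then $a_1$ is an edge of the market on $W'$, and $x_0$ prefers it to its situation in $\mathcal M'$. Since $a_1$ does not block $\mathcal M'$, the vertex $x_1$ has an edge $a_2\in\mathcal M'$ that it prefers to $a_1$. If the other endpoint $x_2$ of $a_2$ lies in $W\cap W'$, the same argument gives an edge $a_3\in\mathcal M$ that $x_2$ prefers to $a_2$, and so on. Hence the path can end only in $W\triangle W'$. Different choices of $x_0$ give different paths, and thus different ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
We adapt linear grouping \cite{FL81} and the treatment of small items in bin covering \cite{CJK01}. The claim is trivial if $t=0$, so assume that $t=1$. Set
\[
\theta=\frac1{\lceil6/\xi\rceil},\qquad K=9\theta^{-4},\qquad u=\frac qJ\in[b,2b].
\]
We may add goods of value zero so that $|M|\ge Kq$, and we may assume that the $q$ bundles partition $M$.

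\medskip
\noindent\underline{\emph{Cores and fillers.}}
Call the $Kq$ most valuable goods \emph{major}, and let $y$ be the least value of a major good. Dissolve the $\lceil\theta q\rceil$ bundles with the most major goods. Together they contain at least $\theta Kq$ major goods, and every other bundle contains at most $K/\theta$.

The major goods of the other bundles are \emph{core} goods. All remaining goods are \emph{fillers}. Give a filler $g$ the \emph{weight} $\min\{v(g),y\}$, and let $S$ be the total weight. The dissolved major goods show that
\begin{equation}\label{eq:fine}
y\le\frac S{\theta Kq}.
\end{equation}
The \emph{deficit} of an undissolved bundle is the amount by which the value of its core goods falls short of $1$, or zero if it does not. It is at most the weight of the fillers in that bundle, so the deficits sum to at most $S$. Discard the $\lceil\theta q\rceil$ bundles with the largest deficits. The remaining deficits sum to at most $(1-\theta)S$.

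\medskip
\noindent\underline{\emph{Selecting bundles.}}
Sort the core goods by non-increasing value, and split them into consecutive groups $G_1,G_2,\dots$ of size $\lceil\theta q\rceil$. The last group may be smaller. There are at most $K/\theta$ groups. Discard every bundle that meets $G_1$. For large $b$, at least $q-3\lceil\theta q\rceil\ge(1-4\theta)q$ bundles remain.

The \emph{type} of a bundle records how many goods it has in each group. There are at most $C=(K/\theta+1)^{K/\theta}$ types. From a type with $x$ remaining bundles, select the $\lfloor(1-\theta)x/J\rfloor$ bundles of smallest deficit. The number of selected bundles is at most $u$. For large $b$, it is at least
\[
(1-\theta)(1-4\theta)u-C\ge(1-6\theta)u\ge(1-\xi)u .
\]
The selected bundles contain at most $(1-\theta)\lceil\theta q\rceil/J$ goods from each group, and their deficits sum to at most $(1-\theta)S/J$.

\medskip
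\noindent\underline{\emph{A typical batch.}}
Let $X_1,\dots,X_p$ be the total filler weights in the packets of the batch. Consider the following five events. If $S=0$, the last three hold trivially.
\begin{enumerate}[label=(\alph*)]
\item The batch has at least $(1-\theta)\lceil\theta q\rceil/J$ goods from each full group. Each count is binomial with mean $\lceil\theta q\rceil/J\ge\theta b$. By Chebyshev's inequality and a union bound, this event fails with probability at most $K/(\theta^4b)$.

\item No packet of the batch has two core goods. This fails with probability at most $(Ku)^2/p$.

\item $\sum_aX_a\ge(1-\theta/3)S/J$. The mean is $S/J$, and by \eqref{eq:fine} the variance is at most $yS/J\le(S/J)^2/(\theta Ku)$. So this fails with probability at most $9/(\theta^3Ku)\le\theta$.

\item The packets of the batch that contain core goods have total filler weight at most $\theta S/(3J)$. The expectation of this weight is at most $(S/J)Ku/p$. So this fails with probability at most $3Ku/(\theta p)$.

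\item $u\sum_aX_a^2\le(\theta S/(3J))^2$. By \eqref{eq:fine},
\[
\E\sum_aX_a^2\le\frac{(S/J)^2}p+\frac{yS}J\le\Bigl(\frac SJ\Bigr)^2\Bigl(\frac1p+\frac1{\theta Ku}\Bigr).
\]
So this fails with probability at most $9u/(\theta^2p)+\theta$.
\end{enumerate}
If $b$, and then $p$, is large enough, all five events hold with probability at least $1-6\theta\ge1-\xi$. Assume that they do.

\medskip
\noindent\underline{\emph{Rebuilding the selected bundles.}}
In each selected bundle, replace every core good from a group $G_c$ by a packet of the batch that contains a good from $G_{c-1}$. By (a) and (b), all these packets can be chosen distinct. They are worth at least as much as the core goods they replace.

Now consider the selected bundles one at a time. Add unused packets without core goods until the added weight reaches the deficit of the bundle. Each bundle overshoots by at most the weight of its last packet. There are at most $u$ bundles, so by the Cauchy--Schwarz inequality and (e), the total overshoot is at most $\theta S/(3J)$.

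If the packets ran out before some deficit was covered, their total weight would be less than
\[
(1-\theta)\frac SJ+\frac{\theta S}{3J}=\Bigl(1-\frac{2\theta}3\Bigr)\frac SJ .
\]
This contradicts (c) and (d). Hence every selected bundle is rebuilt as a set of packets of value at least $1$, and these sets are disjoint.
\end{proof}

\end{document}
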